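\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}}\ }

\title{Secure Broadcasting over Fading Channels Unknown to the Transmitter:\\
The Secrecy Capacity Region to Within 1.35 Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter sends a common message and $K$ private messages to $K$ receivers over a fading channel, and all messages must be hidden from an eavesdropper. The classical results on this problem require an ordering of the terminals that the transmitter knows. We remove this requirement. The fading laws are arbitrary, and the transmitter may have no, partial or full knowledge of the current gains. First, we determine the secrecy capacity region of the layered erasure channel exactly, for every $K$. Secondly, we show that the same formula gives the secrecy capacity region of the Gaussian fading channel to within $1.35$ bits per message. This constant does not depend on the number of receivers, the fading laws, the power or the transmitter's state information. Without an eavesdropper the gap is $0.8$ bit, which improves on the earlier gaps even for private messages alone. Thirdly, we obtain the common message secrecy capacity to within $1.35$ bits and the sum secrecy capacity to within $O(\log K)$ bits. Finally, we extend the characterization to block fading and to isotropic multi-antenna channels with equally many antennas at all receiving terminals.
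\end{abstract}

\section{Introduction}

Wyner \cite{Wyner} showed that channel noise can keep a message secret, and Csisz\'ar and K\"orner \cite{CK} found the best secret rate for one receiver and one eavesdropper. In {\it secure broadcasting} there are $K$ receivers, each of which wants a common message and a message of its own. This problem contains the general broadcast channel. For that channel, Marton's inner bound is now known not to be tight \cite{HLL}, and a recent two-receiver characterization \cite{SS} needs auxiliary alphabets of unbounded size. Explicit answers must therefore come from the structure of the channel.

The structure used most often is an ordering of the terminals. Khisti, Tchamkerten and Wornell \cite{KTW} found the common message and sum secrecy capacities of parallel channels with a degradedness order in each sub-channel. Ekrem and Ulukus \cite{EU} extended these results to less noisiness orders. They also found the entire region for degraded channels, and for two-receiver parallel degraded channels in which the eavesdropper is the weakest terminal. They doubted that the latter result could be carried over to many receivers with a common message. The corresponding results without secrecy in \cite{ElGamal,GD} cover two receivers, and a three-receiver Gaussian channel with two sub-channels.

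In these works the transmitter knows the order. A wireless transmitter often does not, and it rarely knows where the eavesdropper stands in it. The channel is then, in general, neither degraded nor a product of degraded channels, and much less is known. Reference \cite{KTW} bounds the common message and sum secrecy capacities when only the legitimate gains are known, and \cite{Hyadi} gives bounds when they are known imperfectly. References \cite{LYT,LJ} study non-Gaussian and layered signalling for a single receiver. Even with no eavesdropper and no common message, the capacity region of the fading broadcast channel without transmitter state information is a long-standing open problem. Tse and Yates \cite{TY} solved its layered erasure version for two receivers, and approximated the Gaussian version to within about $6$ bits per complex symbol. This was extended to $K$ receivers in \cite{YT}, and the gap was reduced to about $5.4$ bits in \cite{YL}.

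In this paper, we treat common and private messages, secrecy, any number of receivers and any amount of current state information together. Our contributions are as follows.
\begin{enumerate}
\item We find the exact secrecy capacity region of the layered erasure multi-receiver wiretap channel (Theorem~\ref{thm:erasure}). It is given by a linear program, with no auxiliary random variables.
\item We find the secrecy capacity region of the fading Gaussian multi-receiver wiretap channel to within $1.35$ bits per real symbol and per message (Theorem~\ref{thm:gauss}). Without an eavesdropper the gap is $0.8$ bit, i.e., $1.6$ bits per complex symbol.
\item We approximate the two quantities studied in \cite{KTW,EU}, the common message and sum secrecy capacities (Corollary~\ref{cor:common} and Theorem~\ref{thm:sum}). In particular, with no state information, a secret message can be sent to all $K$ receivers at a rate within $1.35$ bits of the smallest single-receiver secrecy capacity.
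\item We extend the region to block fading and to a class of multi-antenna channels (Theorem~\ref{thm:vector}).
\end{enumerate}
The Gaussian results are approximations. We do not determine the exact Gaussian region, and the inner bounds say nothing about rates smaller than the gap.

We use several known ideas. The layered erasure model, binary expansion signalling, and the use of the I-MMSE relation \cite{GSV} to bound a fading broadcast channel come from \cite{TY}. Separate randomization of each part of the channel comes from \cite{KTW}, and decoding a common message through private codewords comes from \cite{NE}. Moving a code from a deterministic channel to a Gaussian one follows \cite{BT}. The main step is the converse. It raises the signal strengths in the order of the receivers' weights, as in Edmonds' greedy algorithm \cite{Edmonds}. This produces one division of the layers that accounts for the private rates and for all $K$ common message constraints at once.

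Logarithms are to base $2$, and $[x]^+=\max(x,0)$, applied coordinatewise to vectors.

\section{Layered Erasure Multi-receiver Wiretap Channels}
\label{sec:erasure}

The input at time $i$ is a sequence of bits $X_i=(X_{i1},X_{i2},\ldots)$, called layers. The state tuples $(Q_i,S_{1i},\ldots,S_{Ki},S_{Zi})$ are i.i.d.\ over time, with an arbitrary joint law. The {\it strengths} $S_1,\ldots,S_K,S_Z$ are non-negative integers with finite means. The observation $Y_{ki}$ of receiver $k$ consists of $Q_i$, $S_{ki}$ and the first $S_{ki}$ layers of $X_i$. The eavesdropper's observation $Z_i$ is defined in the same way from $S_{Zi}$.

The transmitter sees only $Q_i$, which takes values in a standard Borel space. For example, $Q$ may be a constant, the tuple $(S_1,\ldots,S_K)$, a noisy estimate of the strengths, or the index of a randomly selected sub-channel.

A $(2^{nR_0},\ldots,2^{nR_K},n)$ code has independent uniform messages $W_0,\ldots,W_K$. The encoder forms $X_i$ from the messages, $Q^i$ and private randomness. Receiver $k$ estimates $(W_0,W_k)$ from $Y_k^n$. A rate tuple is achievable if the error probability and $\frac1n I(W_0,\ldots,W_K;Z^n)$ can both be made to vanish. The secrecy capacity region is the closure of the set of achievable tuples. Our codes also make the unnormalized leakage vanish, and our converses remain valid if the encoder knows $Q^n$ in advance.

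For $s\ge0$, define
\begin{align}
p_k(q,s)&=\Pr[S_k>s\,|\,Q=q], && k\in\{1,\ldots,K,Z\}\\
\delta_k(q,s)&=[p_k(q,s)-p_Z(q,s)]^+, && k=1,\ldots,K
\end{align}
and set $\delta_0=0$. Thus $\delta_k$ is the advantage of receiver $k$ over the eavesdropper at level $s$. An {\it allocation} is a collection of measurable functions $\alpha_0,\ldots,\alpha_K\ge0$ of $(q,s)$ that sum to one. For a weight $\gamma(q,s)\ge0$, let $\cR(\gamma)$ be the closure of the set of non-negative tuples that satisfy, for some allocation and all $k=1,\ldots,K$,
\begin{align}
R_k&\le \E\int_0^\infty \alpha_k\,\delta_k\,\gamma\,ds \label{eq:private}\\
R_0&\le \E\int_0^\infty \sum_{m=0}^K\alpha_m\,[\delta_k-\delta_m]^+\,\gamma\,ds \label{eq:common}
\end{align}
where all functions are evaluated at $(Q,s)$. The next theorem is proved in Appendix~\ref{app:erasure}.

\begin{Theo}\label{thm:erasure}
The secrecy capacity region of the layered erasure multi-receiver wiretap channel is $\cR(1)$.
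\end{Theo}

\begin{Remark}
A fraction $\alpha_m$ of each layer is given to message $m$. A layer given to receiver $m$ delivers $\delta_m$ secret private bits. It also delivers $\delta_k-\delta_m$ secret common bits to every receiver $k$ that has a larger advantage on that layer.
\end{Remark}

\begin{Remark}
The boundary can be computed layer by layer. For weights $a_k,\mu_k\ge0$, $k=1,\ldots,K$, and $\mu_0=0$, let
\begin{align}
u(q,s)=\max_{0\le m\le K}\Big(\mu_m\delta_m+\sum_{k=1}^K a_k[\delta_k-\delta_m]^+\Big) \label{eq:u}
\end{align}
By Lemma~\ref{lem:dual} below, the region consists of the non-negative tuples with $(\sum_k a_k)R_0+\sum_k\mu_kR_k\le\E\int u\,ds$ for all such weights. For constant $Q$, $S_Z=0$ and $a=0$, the bound is $\int\max_k\mu_kp_k\,ds$, which is the result of \cite{TY,YT}.
\end{Remark}

\section{Fading Gaussian Multi-receiver Wiretap Channels}

The input is now real, and the channel outputs are
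\begin{align}
\sqrt{S_{ki}}\,X_i+G_{ki},\qquad k\in\{1,\ldots,K,Z\}
\end{align}
where the noises $G_{ki}$ are standard Gaussian, and are independent over time and of the states and inputs. The strengths are non-negative reals with $\E\log(1+S_k)<\infty$. As before, the state tuples are i.i.d., each terminal's observation includes $Q_i$ and its own strength, and the transmitter sees only $Q_i$. Codes are defined as in Section~\ref{sec:erasure}, subject to $\frac1n\sum_i\E X_i^2\le\bar P$.

\subsection{The Secrecy Capacity Region}

A {\it power policy} is a function $P(q)\ge0$ with $\E P(Q)\le\bar P$. Let
\begin{align}
\gamma_P(q,s)=\frac{\log e}{2}\,\frac{P(q)}{1+sP(q)}
\end{align}
and let $\cR_G$ be the closure of the union of $\cR(\gamma_P)$ over all policies. The substitution $x=\frac12\log(1+sP(q))$ gives $dx=\gamma_P\,ds$. Hence $\cR(\gamma_P)$ is the region $\cR(1)$ computed with the {\it depths}
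\begin{align}
D_k=\tfrac12\log\big(1+S_kP(Q)\big) \label{eq:depth}
\end{align}
in place of the strengths. Our main result is proved in Appendix~\ref{app:gauss}.

\begin{Theo}\label{thm:gauss}
The secrecy capacity region of the fading Gaussian multi-receiver wiretap channel is contained in $\cR_G$. Conversely, for every $(R_0,\ldots,R_K)\in\cR_G$, it contains
\begin{align}
\big([R_0-1.35]^+,\ldots,[R_K-1.35]^+\big)
\end{align}
If there is no eavesdropper, i.e., $S_Z=0$, then $1.35$ can be replaced by $0.8$.
\end{Theo}

\begin{Remark}
For this outer bound, neither constant can be reduced below $0.34$. Take two receivers with no fading and no eavesdropper, and let $S_1\bar P$ and $S_2/S_1$ tend to infinity. The region $\cR_G$ contains $(0,D_1,D_2-D_1)$. Superposition coding is optimal here. If it gives power $y/S_1$ to receiver~2, the two rates fall short by $\frac12\log(1+y)$ and $-\frac12\log y$ in the limit. The larger of these always exceeds $0.34$.
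\end{Remark}

\subsection{The Common Message Secrecy Capacity}

Let $C_0$ be the largest achievable $R_0$. The choice $\alpha_0=1$ maximizes the right-hand side of (\ref{eq:common}) for all $k$ at once, so Theorem~\ref{thm:gauss} gives the following.

\begin{Cor}\label{cor:common}
We have $\bar C_0-1.35\le C_0\le\bar C_0$, where
\begin{align}
\bar C_0=\sup_P\min_{k=1,\ldots,K}\E\int_0^\infty\delta_k\,\gamma_P\,ds
\end{align}
\end{Cor}

\begin{Remark}
If $Q=(S_1,\ldots,S_K)$, as in the fading model of \cite{KTW}, then $\bar C_0=\sup_P\min_k\E[D_k-D_Z]^+$. If $Q$ is constant, then $P=\bar P$ is optimal for every $k$. Applying Theorem~\ref{thm:gauss} to each receiver alone then shows that $C_0$ is within $1.35$ bits of the smallest single-receiver secrecy capacity.
\end{Remark}

\begin{Remark}
The usual single-codebook rate $\max_{p(v,x)}\min_k[I(V;Y_k)-I(V;Z)]$ of \cite{LKPS} has no such guarantee, for any input distribution. Let $Q$ be constant. At full power, let $D_1=d$, and let $D_2$ be $0$ or $2d$ with equal probability. Let the law of $S_Z$ be the average of the laws of $S_1$ and $S_2$. Then $I(V;Z)$ is the average of $I(V;Y_1)$ and $I(V;Y_2)$, so the single-codebook rate is zero. However, $\bar C_0=d/4$.
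\end{Remark}

\subsection{The Sum Secrecy Capacity}

Let $C_\Sigma$ be the largest achievable $R_1+\cdots+R_K$. Theorem~\ref{thm:gauss} determines it to within $1.35K$ bits. For large $K$ the following result, proved in Appendix~\ref{app:sum}, is stronger.

\begin{Theo}\label{thm:sum}
We have $\bar C_\Sigma-3\log K-6\le C_\Sigma\le\bar C_\Sigma$, where
\begin{align}
\bar C_\Sigma=\sup_P\E\int_0^\infty\max_k\delta_k\;\gamma_P\,ds
\end{align}
\end{Theo}

\section{Vector Fading Multi-receiver Wiretap Channels}

We finally let $X_i\in\mathbb{R}^t$, with $\frac1n\sum_i\E\|X_i\|^2\le r\bar P$, and consider the outputs
\begin{align}
\sqrt{S_{ki}}\,H_{ki}X_i+G_{ki}\in\mathbb{R}^r,\qquad k\in\{1,\ldots,K,Z\}
\end{align}
with standard Gaussian noise vectors. The matrices $H_{ki}$ are i.i.d.\ over time and independent of the other states. Each is known to its own terminal and not to the transmitter. The next theorem is proved in Appendix~\ref{app:vector}.

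\begin{Theo}\label{thm:vector}
In each of the following cases, the secrecy capacity region is contained in $r\cR_G$, and it contains $[R-g\mathbf{1}]^+$ for every $R\in r\cR_G$.
\begin{enumerate}
\item $t=r$ and $H_{ki}=I$. Here $g=1.35r$, and $g=0.8r$ if $S_Z=0$.
\item $t\ge r$ and $H_{ki}$ has i.i.d.\ $\mathcal{N}(0,1/r)$ entries. Here $g=3r$.
\end{enumerate}
\end{Theo}

\begin{Remark}
The first case is block fading with coherence time $r$, and for $r=2$ it is the complex scalar channel. The second case combines isotropic scattering with arbitrary path loss and shadowing. Its gap does not depend on the number of transmit antennas.
\end{Remark}

\section{Conclusions}

We studied secure broadcasting when the transmitter does not know how the receivers and the eavesdropper are ordered. One form of region describes all the models considered. It is exact for the layered erasure channel, and it is within a universal constant for the Gaussian fading channel, for any number of receivers. The exact Gaussian region remains open, as does the case of terminals with unequal numbers of antennas.

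\appendix

\section{Proof of Theorem~\ref{thm:erasure}}
\label{app:erasure}

\subsection{Achievability}
\label{app:ach}

We concatenate a linear inner code with a wiretap outer code. The outer code is described first, since it is also used for the Gaussian channel.

\begin{Lem}\label{lem:outer}
Let $V_0,\ldots,V_K$ be independent, finite-valued inputs of a memoryless channel with outputs $\tilde Y_1,\ldots,\tilde Y_K,\tilde Z$, and let $L=I(V_0,\ldots,V_K;\tilde Z)$. There are random codes whose common and private rates approach
\begin{align}
\big[\min_kI(V_0;\tilde Y_k)-L\big]^+\quad\text{and}\quad\big[I(V_k;\tilde Y_k)-L\big]^+
\end{align}
and whose expected error probability and expected leakage tend to zero. Averaged over the codebooks, their inputs are i.i.d.\ with the given law.
\end{Lem}

\begin{proof}
Encode $W_k$ into a sequence $\mathbf V_k$ by an independent i.i.d.\ wiretap codebook $\mathcal C_k$, with randomization rate slightly above $L$. If the target rate is zero, draw $\mathbf V_k$ i.i.d.\ instead. Averaged over the other codebooks, the other sequences $\mathbf V_{\sim k}$ are i.i.d. Hence each codeword passes through a memoryless channel, and is decoded reliably at the stated rates. By independence of the encoders,
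\begin{align}
I(W_0,\ldots,W_K;\tilde{\mathbf Z}\,|\,\mathcal C_0,\ldots,\mathcal C_K)\le\sum_{k=0}^KI(W_k;\tilde{\mathbf Z},\mathbf V_{\sim k}\,|\,\mathcal C_k)
\end{align}
The $k$th term is the expected leakage of an i.i.d.\ wiretap code over the memoryless channel from $V_k$ to $(\tilde Z,V_{\sim k})$. This leakage vanishes whenever the randomization rate exceeds the mutual information of that channel \cite{Hayashi}. Here that mutual information is $I(V_k;\tilde Z|V_{\sim k})\le L$.
\end{proof}

Fix an allocation and a tuple satisfying (\ref{eq:private})--(\ref{eq:common}) with $\gamma=1$. The functions $p_k(q,\cdot)$ are constant on $[j-1,j)$, so we may replace each $\alpha_m$ by its average on that interval. We write $p_k(q,j)$ and $\alpha_m(q,j)$ for these values, which belong to layer $j$.

Call a pair $(i,j)$ a {\it slot}. Give it a random owner $m$, drawn according to $\alpha_m(Q_i,j)$. Let $\pi(Q_i,j)$ be the ordering of the $K+1$ numbers $p_1,\ldots,p_K,p_Z$ at $(Q_i,j)$, with ties broken in a fixed way. The {\it class} of the slot is $c=(m,\pi)$. There are $J=(K+1)(K+1)!$ classes. Per channel use, terminal $k$ receives on average
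\begin{align}
\rho_{kc}=\E\sum_j\alpha_m(Q,j)\,\mathbf 1\{\pi(Q,j)=\pi\}\,p_k(Q,j)
\end{align}
slots of class $c$. Put $d_c=[\rho_{mc}-\rho_{Zc}]^+$ if $m\ge1$, and $d_c=0$ if $m=0$. Within a class, the signs of $p_m-p_Z$ and of $p_k-p_Z-\delta_m$ do not change. Positive parts can therefore be taken inside the sums. Since $[p_k-p_Z-\delta_m]^+=[\delta_k-\delta_m]^+$, we get
\begin{align}
\sum_{c\text{ owned by }k}d_c\ge R_k,\qquad\sum_c[\rho_{kc}-\rho_{Zc}-d_c]^+\ge R_0,\qquad k=1,\ldots,K \label{eq:classes}
\end{align}

\step{Codebook generation:}
Fix $\epsilon>0$ and a length $n$; we ignore rounding. Let $V_0$ consist of $n[R_0-(3J+1)\epsilon]^+$ uniform bits. For each class $c$, let $V_c$ consist of $n[d_c-4\epsilon]^+$ uniform bits, and let $V_k$ collect the $V_c$ owned by $k$. The encoder also draws $n(\rho_{Zc}+2\epsilon)$ private uniform bits $\tilde V_c$. For each slot and each class, draw independent uniform binary vectors $\mathbf a,\mathbf b$ of the appropriate lengths and a uniform dither bit $e$. Let $\Gamma$ denote these variables together with the randomness that selects the owners. For now, $\Gamma$ is public.

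\step{Encoding:}
In a slot of class $c$, send
\begin{align}
\mathbf a\cdot V_0+\mathbf b\cdot(V_c,\tilde V_c)+e\pmod 2
\end{align}
This uses $Q_i$ causally. Because of the dither, the layers are i.i.d.\ uniform given all the states.

\step{Decoding:}
Let $n_{kc}$ be the number of class-$c$ slots received by terminal $k$. By the law of large numbers, with probability tending to one, $|n_{kc}-n\rho_{kc}|\le n\epsilon$ for all $k$ and $c$. Condition on states and owners for which this holds.

Receiver $k$ looks for the value of $V_0$ for which its linear equations are solvable. For a wrong value, the products of the vectors $\mathbf a$ with the error form an independent uniform vector in each class. This vector must lie in the span of at most $n(d_c+\rho_{Zc}+2\epsilon)$ columns, which are independent of it. The probability that this happens in every class is at most
\begin{align}
\prod_c2^{-n([\rho_{kc}-\rho_{Zc}-d_c]^+-3\epsilon)}\le2^{-n(R_0-3J\epsilon)}
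\end{align}
by (\ref{eq:classes}). A union bound shows that $V_0$ is decoded reliably.

Next, let $c$ be owned by $k$, with $d_c>4\epsilon$. Once $V_0$ is known, receiver $k$ has at least $n(\rho_{kc}-\epsilon)$ uniformly random equations in the $n(\rho_{kc}-2\epsilon)$ unknowns $(V_c,\tilde V_c)$. They determine the unknowns with probability at least $1-2^{-n\epsilon}$.

\step{Equivocation calculation:}
In class $c$, the eavesdropper has at most $n(\rho_{Zc}+\epsilon)$ equations, while $\tilde V_c$ has $n(\rho_{Zc}+2\epsilon)$ bits. With probability at least $1-J2^{-n\epsilon}$, the coefficient matrix of $\tilde V_c$ has full row rank in every class. In that case the eavesdropper's bits are uniform and independent of $(V_0,\ldots,V_K)$. The complementary event depends only on $\Gamma$ and the states, and has vanishing probability, so it contributes $o(n)$ to the leakage.

Hence, for every $\epsilon'>0$, a small $\epsilon$ and a large $n$ give, for all $k\ge1$,
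\begin{gather}
I(V_0;Y_k^n|\Gamma)\ge n(R_0-\epsilon'),\qquad I(V_k;Y_k^n|\Gamma)\ge n(R_k-\epsilon') \label{eq:inner1}\\
I(V_0,\ldots,V_K;Z^n|\Gamma)\le n\epsilon' \label{eq:inner2}
\end{gather}
The bound (\ref{eq:inner2}) holds even if the eavesdropper knows all the states. We now regard one inner block as a single channel use, with a fresh $\Gamma$ appended to every output, and apply Lemma~\ref{lem:outer}. Fixing a good realization of the outer codebooks and of the $\Gamma$'s completes the proof.

\subsection{Converse}
\label{app:conv}

We write the converse so that it also covers the Gaussian channel. We first reduce it to a weighted sum bound.

\begin{Lem}\label{lem:dual}
Let $\gamma$ range over $\{1\}$ in the erasure model, and over the weights $\gamma_P$ in the Gaussian model. Suppose that a non-negative tuple satisfies
\begin{align}
\Big(\sum_ka_k\Big)R_0+\sum_k\mu_kR_k\le\sup_\gamma\E\int_0^\infty u\,\gamma\,ds \label{eq:dual}
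\end{align}
for all $a,\mu\ge0$, with $u$ as in (\ref{eq:u}). Then it lies in the closure of $\bigcup_\gamma\cR(\gamma)$.
\end{Lem}

\begin{proof}
Let $\mathcal D$ be the set of non-negative vectors $(B_1,\ldots,B_K,R_1,\ldots,R_K)$ such that, for some $\gamma$ and some allocation, $R_k$ and $B_k$ are bounded by the right-hand sides of (\ref{eq:private}) and (\ref{eq:common}), respectively. These bounds are linear in $\beta_m=\alpha_m\gamma$, with non-negative coefficients. So the constraint $\sum_m\beta_m=\gamma$ may be relaxed to $\sum_m\beta_m\le\gamma$. Since $\gamma_P$ is concave in $P$, the set $\mathcal D$ is convex. It is also closed under decreasing coordinates.

Giving each $(q,s)$ to a maximizer in (\ref{eq:u}) shows that the support function of $\mathcal D$ in the direction $(a,\mu)$ is the right-hand side of (\ref{eq:dual}). By the separation theorem, $(R_0,\ldots,R_0,R_1,\ldots,R_K)$ lies in the closure of $\mathcal D$. The claim follows by taking $\min_kB_k$ as the common rate of each approximating point.
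\end{proof}

\step{Information as a function of the strengths:}
Fix a code, and condition on $Q^n$. Given $Q^n$, the strengths are independent over time, and are independent of the messages and of $X^n$. For a deterministic vector $\mathbf s=(s_1,\ldots,s_n)$, let $O(\mathbf s)$ be the channel output when letter $i$ is received at strength $s_i$. Let $O_{\sim i}$ be its components other than the $i$th. For a collection $V$ of messages, define
\begin{align}
F(\mathbf s|V)=I(X^n;O(\mathbf s)\,|\,V)
\end{align}
We use only the following property. There are functions $\phi_i(s;\mathbf s_{\sim i}|V)$ and $\gamma_i(s)$, which may depend on $Q^n$, such that
\begin{enumerate}
\item[(a)] raising $s_i$ to $s_i'$ increases $F(\mathbf s|V)$ by $\int_{s_i}^{s_i'}\phi_i(s;\mathbf s_{\sim i}|V)\,ds$;
\item[(b)] $\phi_i$ does not increase when $\mathbf s_{\sim i}$ increases or when messages are added to $V$;
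\item[(c)] $0\le\phi_i\le\gamma_i(s)$.
\end{enumerate}
For the erasure channel, this holds with $\gamma_i=1$ and
\begin{align}
\phi_i=H(X_{ij}\,|\,X_{i1},\ldots,X_{i,j-1},O_{\sim i},V),\qquad s\in[j-1,j)
\end{align}

Each error probability, and the leakage, involves only one terminal's strengths. We may therefore couple the terminals as we wish. Let $U_1,\ldots,U_n$ be i.i.d.\ uniform on $[0,1]$, and let $S_{ki}$ be the $U_i$-quantile of the law of $S_k$ given $Q_i$. The events $\{S_{ki}>s\}$ are then nested. Consequently, the tail probability of a maximum or a minimum of strengths is the maximum or the minimum of their tail probabilities.

A {\it profile} is a vector $A=(A_1,\ldots,A_n)$ in which $A_i$ is a function of $(Q_i,U_i)$. Let $\bar F(A|V)$ be the average of $F(A|V)$ over $U^n$ and $Q^n$. Write $\langle f\rangle=\E_{Q^n}\sum_i\int_0^\infty f_i(s)\,ds$. For profiles $A\le A'$, raise the coordinates one at a time. By (a), and since $U_i$ is independent of the other $U$'s,
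\begin{align}
\bar F(A'|V)-\bar F(A|V)=\Big\langle\big(\Pr[A_i'>s]-\Pr[A_i>s]\big)\;\E\,\phi_i(s;A'_{<i},A_{>i}|V)\Big\rangle \label{eq:raise}
\end{align}
Here $\Pr$ and $\E$ are taken over $U^n$, given $Q^n$.

\step{The greedy chain:}
Fix $a,\mu\ge0$, and label the receivers so that $\mu_1\ge\cdots\ge\mu_K$. Write $W^m=(W_0,\ldots,W_m)$. Define the profiles and functions
\begin{align}
T_m=\max(S_Z,S_1,\ldots,S_m),\qquad\tau_m=\max_{0\le j\le m}\delta_j,\qquad m=0,\ldots,K
\end{align}
The tail probability of $T_m$ is $p_Z+\tau_m$. Let
\begin{align}
g_{m,i}(s)=\E\,\phi_i\big(s;(T_m)_{<i},(T_{m-1})_{>i}\,\big|\,W^{m-1}\big),\qquad m=1,\ldots,K
\end{align}
and put $g_{0,i}=\gamma_i$ and $g_{K+1,i}=0$. From now on we drop the index $i$. By (b) and (c), $g_0\ge g_1\ge\cdots\ge g_{K+1}$. Thus
\begin{align}
\beta_m=g_m-g_{m+1}\ge0,\qquad\sum_{m=0}^K\beta_m=\gamma_i \label{eq:beta}
\end{align}
This is the division of the layers that we use for all the rates. Below, $o(n)$ collects the Fano and leakage terms.

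\step{Private rates:}
For any profile $A$, the information about $W_m$ given $W^{m-1}$ is $\bar F(A|W^{m-1})-\bar F(A|W^m)$. It cannot decrease when $A$ is raised, since the weaker output is degraded. Let $E_m=\bar F(T_m|W^m)-\bar F(T_0|W^m)$, so that $E_0=0$. Fano's inequality and the secrecy condition give
\begin{align}
nR_m&\le I(W_m;Y_m^n|W^{m-1})-I(W_m;Z^n|W^{m-1})+o(n)\\
&\le\bar F(T_m|W^{m-1})-\bar F(T_0|W^{m-1})-E_m+o(n) \label{eq:enh}\\
&=\big\langle(\tau_m-\tau_{m-1})g_m\big\rangle+E_{m-1}-E_m+o(n) \label{eq:step}
\end{align}
where (\ref{eq:enh}) raises $S_m$ to $T_m$, and (\ref{eq:step}) is (\ref{eq:raise}) with $A=T_{m-1}$ and $A'=T_m$.

Next, apply (\ref{eq:raise}) with $A=T_0$, $A'=T_k$ and $V=W^k$. By (b) for $k<K$, and by (c) for $k=K$, we get $E_k\ge\langle\tau_kg_{k+1}\rangle$. Summing (\ref{eq:step}) over $m\le k$ and summing by parts,
\begin{align}
n\sum_{m=1}^kR_m\le\Big\langle\sum_{m=1}^k(\tau_m-\tau_{m-1})g_m-\tau_kg_{k+1}\Big\rangle+o(n)=\Big\langle\sum_{m=1}^k\tau_m\beta_m\Big\rangle+o(n)
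\end{align}
Multiplying by $\mu_k-\mu_{k+1}\ge0$, with $\mu_{K+1}=0$, and summing over $k$ gives
\begin{align}
n\sum_{m=1}^K\mu_mR_m\le\Big\langle\sum_{m=1}^K\mu_m\tau_m\beta_m\Big\rangle+o(n) \label{eq:privbound}
\end{align}

\step{Common rate:}
Fix $k$, and let $\hat S=\max(S_k,S_Z)$. In the same way as above,
\begin{align}
nR_0\le\big[\bar F(\hat S|\emptyset)-\bar F(T_0|\emptyset)\big]-\big[\bar F(\hat S|W_0)-\bar F(T_0|W_0)\big]+o(n)
\end{align}
By (\ref{eq:raise}) and (c), the first bracket is at most $\langle\delta_k\gamma_i\rangle$.

For the second bracket, we go from $T_0$ to $\hat S$ through the profiles $A_m=\min(\hat S,T_m)$, $m=0,\ldots,K$. Their tail probabilities are $p_Z+\min(\delta_k,\tau_m)$. Since $A_m\le T_m$, $A_{m-1}\le T_{m-1}$, and $W_0$ is part of $W^{m-1}$, (\ref{eq:raise}) and (b) give
\begin{align}
\bar F(A_m|W_0)-\bar F(A_{m-1}|W_0)\ge\Big\langle\big(\min(\delta_k,\tau_m)-\min(\delta_k,\tau_{m-1})\big)g_m\Big\rangle
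\end{align}
Summing by parts, the second bracket is at least $\langle\sum_{m=1}^K\min(\delta_k,\tau_m)\beta_m\rangle$. With (\ref{eq:beta}) and $\tau_0=0$, we conclude that
\begin{align}
nR_0\le\Big\langle\sum_{m=0}^K[\delta_k-\tau_m]^+\beta_m\Big\rangle+o(n),\qquad k=1,\ldots,K \label{eq:combound}
\end{align}

\step{Combining the bounds:}
For $m\ge1$, at each $(q,s)$ we have $\tau_m=\delta_j$ for some $1\le j\le m$, and then $\mu_m\le\mu_j$. Together with $\tau_0=\delta_0$, this shows that $\mu_m\tau_m+\sum_ka_k[\delta_k-\tau_m]^+\le u$ for all $m=0,\ldots,K$. Adding (\ref{eq:privbound}) to the $a_k$-weighted sum of (\ref{eq:combound}), and using (\ref{eq:beta}), we obtain
\begin{align}
\Big(\sum_ka_k\Big)R_0+\sum_k\mu_kR_k\le\frac1n\sum_{i=1}^n\E\int_0^\infty u(Q_i,s)\,\gamma_i(s)\,ds+o(1) \label{eq:final}
\end{align}
For the erasure channel $\gamma_i=1$, and Lemma~\ref{lem:dual} completes the proof.

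\section{Proofs of Theorems~\ref{thm:gauss} and~\ref{thm:sum}}

\subsection{Proof of Theorem~\ref{thm:gauss}}
\label{app:gauss}

\subsubsection{Achievability}

Fix a policy $P$ and a constant $\nu\in[\frac12,1)$. Map a sequence of layers $B=(B_1,B_2,\ldots)$ to
\begin{align}
X=\sqrt{3\nu P(Q)}\,\Big(2\sum_{j\ge1}2^{-j}B_j-1\Big) \label{eq:map}
\end{align}
If the layers are i.i.d.\ uniform, then $X$ is uniform with variance $\nu P(Q)$. Given $B^N=(B_1,\ldots,B_N)$, it is uniform on a cell, with variance $\nu P(Q)4^{-N}$. Let $\theta$ be a public variable, uniform on $[0,1)$ and drawn afresh at each time.

\begin{Lem}\label{lem:lift}
For $k\in\{1,\ldots,K,Z\}$, let $N_k$ be a non-negative integer function of $(Q,\theta,S_k)$ with finite mean. Suppose that, for i.i.d.\ uniform layers,
\begin{align}
H(B^{N_k}|Y_k,\theta)\le c_1\quad(k=1,\ldots,K),\qquad I(B;Z\,|\,B^{N_Z},Q,\theta,S_Z)\le c_2
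\end{align}
Let $R$ be in the region $\cR(1)$ of the erasure channel with strengths $N_k$ and transmitter information $(Q,\theta)$. Then $[R-(c_1+c_2)\mathbf 1]^+$ is in the secrecy capacity region of the Gaussian channel.
\end{Lem}

\begin{proof}
Send the inner code of Appendix~\ref{app:ach} through (\ref{eq:map}), and include $\theta^n$ in $\Gamma$. Let $\mathbf B_k$ be the layers that terminal $k$ would receive over the erasure channel. We have
\begin{align}
I(V_m;Y_k^n|\Gamma)&\ge I(V_m;\mathbf B_k,Y_k^n|\Gamma)-H(\mathbf B_k|Y_k^n,\Gamma)\\
I(V_0,\ldots,V_K;Z^n|\Gamma)&\le I(V_0,\ldots,V_K;\mathbf B_Z|\Gamma,Q^n,S_Z^n)+I(X^n;Z^n|\mathbf B_Z,\Gamma,Q^n,S_Z^n)
\end{align}
The first terms on the right are bounded by (\ref{eq:inner1}) and (\ref{eq:inner2}). In the second terms, we drop the dither and all other letters from the conditioning of each output's entropy. The layers are then uniform, so these terms are at most $nc_1$ and $nc_2$.

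Lemma~\ref{lem:outer} now gives the stated rates. The expected power is at most $\nu\bar P$. By Markov's inequality, a realization of the public randomness meets the power constraint with probability at least $1-\nu$. Some such realization also has vanishing error probability and leakage.
\end{proof}

We choose $N_k=\lfloor D_k+\theta\rfloor$, with $D_k$ as in (\ref{eq:depth}). Terminal $k$ receives layer $j$ if and only if $D_k\ge j-\theta$. As $j$ and $\theta$ vary, $x=j-\theta$ covers $(0,\infty)$ with Lebesgue measure. Hence, if we use on layer $j$ the allocation of depth $j-\theta$, the erasure region contains $\cR(\gamma_P)$.

It remains to find $c_1$ and $c_2$. Fix $Q$ and one terminal's strength $S$, and drop the terminal's index. Let $\psi(y)=\frac12\log(1+4^y)$. Since $SP(Q)\le4^D$, the Gaussian bound on mutual information gives, for each $\theta$,
\begin{align}
I(B;Y|B^N)\le\tfrac12\log\big(1+SP(Q)4^{-N}\big)\le\psi(D-N) \label{eq:fine}
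\end{align}
Moreover,
\begin{align}
\psi(y)=\frac12+\frac y2+\frac12\log\cosh(y\ln2)\le\frac12+\frac y2+\frac{\ln2}{4}\,y^2
\end{align}
Over $\theta$, the variable $D-N$ has mean zero and variance at most $1/4$. Therefore, we can take
\begin{align}
c_2=\frac12+\frac{\ln2}{16}<0.5434
\end{align}
The entropy power inequality gives
\begin{align}
I(B;Y)\ge\frac12\log\Big(1+\frac{6\nu}{\pi e}SP(Q)\Big)\ge D-\frac12\log\frac{\pi e}{6\nu}
\end{align}
Since $H(B^N|Y)=N-I(B;Y)+I(B;Y|B^N)$ and $N$ has mean $D$, we can take
\begin{align}
c_1=\frac12\log\frac{\pi e}{6\nu}+\frac12+\frac{\ln2}{16}
\end{align}
For $\nu$ close to one, $c_1<0.7981$ and $c_1+c_2<1.342$. If $S_Z=0$, we can take $c_2=0$. Lemma~\ref{lem:lift} completes the proof.

\subsubsection{Converse}

Condition on $Q^n$, and let $P_i=\E[X_i^2|Q^n]$. The I-MMSE relation \cite{GSV} states that, for an input of finite variance,
\begin{align}
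\frac{d}{ds}I(X;\sqrt sX+G)=\frac{\log e}{2}\,\mathrm{mmse}(X\,|\,\sqrt sX+G)
\end{align}
By the chain rule, $F(\mathbf s|V)$ depends on $s_i$ only through $I(X_i;\sqrt{s_i}X_i+G_i|O_{\sim i},V)$. So property (a) of Appendix~\ref{app:conv} holds with
\begin{align}
\phi_i=\frac{\log e}{2}\,\mathrm{mmse}\big(X_i\,\big|\,\sqrt sX_i+G_i,\,O_{\sim i},\,V\big)
\end{align}
Property (b) holds because better observations cannot increase the mean square error. The linear estimator gives (c) with $\gamma_i(s)=\frac{\log e}2\frac{P_i}{1+sP_i}$. All values of $\bar F$ are finite, because $\log(1+SP_i)\le\log(1+S)+\log(1+P_i)$.

Thus (\ref{eq:final}) holds. Define the policy $P(q)=\frac1n\sum_i\E[X_i^2|Q_i=q]$. By concavity of $\gamma_i$ in $P_i$, the right-hand side of (\ref{eq:final}) is at most $\E\int u\,\gamma_P\,ds+o(1)$. Lemma~\ref{lem:dual} completes the proof.

\subsection{Proof of Theorem~\ref{thm:sum}}
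\label{app:sum}

The upper bound follows by summing (\ref{eq:private}) over $k$. For the lower bound, let $b=2+\log K$ and $\varepsilon=2^{-b}=1/(4K)$. We use Lemma~\ref{lem:lift} with
\begin{align}
N_k=\big[\lfloor D_k+\theta-b\rfloor\big]^+,\qquad N_Z=\lfloor D_Z+\theta+b\rfloor
\end{align}
Let $f(x)=\max_k\Pr[D_k>x|Q]$ and $f_Z(x)=\Pr[D_Z>x|Q]$. Giving each layer to its best receiver, the erasure channel has sum rate
\begin{align}
\E\int_0^\infty[f(x+b)-f_Z(x-b)]^+dx\ \ge\ \E\int_0^\infty[f(x)-f_Z(x)]^+dx-2b
\end{align}
The inequality holds because $f$ and $f_Z$ are non-increasing with values in $[0,1]$. The integral on the right equals $\E\int\max_k\delta_k\,\gamma_P\,ds$.

By (\ref{eq:fine}), we can take $c_2=\psi(1-b)\le3\varepsilon^2$.

To find $c_1$, suppose that $N_k\ge1$. Then $D_k>N_k+b-1\ge2$, so $S_kP(Q)\ge\frac{15}{16}4^{D_k}$. At the receiver, a cell has length
\begin{align}
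\ell=2^{-N_k}\sqrt{12\nu S_kP(Q)}\ge2^b
\end{align}
Extend the cells to a grid on the real line. The index of the cell containing the output differs from the true index by $\Delta=\lfloor U+G/\ell\rfloor$, where $U$ is uniform on $[0,1)$. Hence $\E|\Delta|=\E|G|/\ell\le\varepsilon$. Bounding $H(|\Delta|)$ by the entropy of a geometric variable, and adding one sign bit when $\Delta\ne0$, we get
\begin{align}
H(\Delta)\le(1+\varepsilon)\log(1+\varepsilon)-\varepsilon\log\varepsilon+\varepsilon\le\varepsilon(b+3)
\end{align}
So we can take $c_1=\varepsilon(b+3)$. The total loss is at most $2b+K(c_1+c_2)\le3\log K+6$.

\section{Proof of Theorem~\ref{thm:vector}}
\label{app:vector}

\subsection{Achievability}

Use only the first $r$ input coordinates, and let $H'$ be the corresponding $r\times r$ submatrix. Deal the layers cyclically to these coordinates, and apply (\ref{eq:map}) to each coordinate. Let terminal $k$ have erasure strength $rN_k$, with $N_k=\lfloor D_k+\theta\rfloor$. The erasure region then contains $r\cR(\gamma_P)$. The proof of Lemma~\ref{lem:lift} is unchanged when the matrices are included in the terminals' states. In the first case, $c_1$ and $c_2$ are simply multiplied by $r$.

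In the second case, each row of $H'$ has expected squared norm one. The Gaussian bound for each output coordinate and Jensen's inequality give $I(B;Y|B^{rN})\le r\psi(D-N)$. The entropy power inequality and the convexity of $y\mapsto\log(1+e^y)$ give
\begin{align}
I(B;Y)\ge\frac r2\log\Big(1+\frac{6\nu\kappa}{\pi e}SP(Q)\Big),\qquad\kappa=\exp\Big(\frac1r\E\ln(\det H')^2\Big)
\end{align}
The variable $r^r(\det H')^2$ is distributed as a product of independent chi-squared variables $\chi_1^2,\ldots,\chi_r^2$. By concavity, $\E\ln\chi_j^2\ge\ln j+\E\ln\chi_1^2$, and $\E\ln\chi_1^2>-1.271$. Since $(r!)^{1/r}\ge r/e$, we get $\kappa\ge e^{-2.271}$. This adds at most $1.64r$ to $c_1$, so $c_1+c_2<3r$.

\subsection{Converse}

Only the marginal channels matter, so we may give all terminals the same matrices $H^n$. Condition on $(Q^n,H^n)$, treat $H_iX_i$ as the input, and let $P_i=\frac1r\E[\|H_iX_i\|^2\,|\,Q^n,H^n]$. The vector I-MMSE relation \cite{GSV} gives (a) and (b), with $\phi_i$ equal to $\frac{\log e}2$ times the total mean square error. Estimating each coordinate linearly and using concavity gives (c) with $\gamma_i(s)=\frac{r\log e}2\frac{P_i}{1+sP_i}$.

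The matrix $H_i$ is independent of $(X_i,Q_i)$, and $\E H_i^TH_i=I$ in both cases. Hence $P(q)=\frac1n\sum_i\E[P_i|Q_i=q]$ is a power policy. As before, the right-hand side of (\ref{eq:final}) is at most $r\,\E\int u\,\gamma_P\,ds+o(1)$. Lemma~\ref{lem:dual}, applied to $R/r$, completes the proof.

\begin{thebibliography}{99}
\bibitem{Wyner} A.~D. Wyner. The wire-tap channel. {\it Bell Syst. Tech. J.}, 54(8), 1975.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner. Broadcast channels with confidential messages. {\it IEEE Trans. Inf. Theory}, 24(3), 1978.
\bibitem{HLL} M.~Huang, Y.~Liu and Y.~Liu. Sub-optimality of Marton's inner bound for the two-receiver broadcast channel. arXiv:2608.19869, 2026.
\bibitem{SS} F.~Salek and G.~Smith. A single-letter characterization of the broadcast channel capacity region. arXiv:2612.20853, 2026.
\bibitem{KTW} A.~Khisti, A.~Tchamkerten and G.~W. Wornell. Secure broadcasting over fading channels. {\it IEEE Trans. Inf. Theory}, 54(6), 2008.
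\bibitem{EU} E.~Ekrem and S.~Ulukus. Secrecy capacity of a class of broadcast channels with an eavesdropper. arXiv:0812.0319, 2008.
\bibitem{ElGamal} A.~El Gamal. Capacity of the product and sum of two unmatched broadcast channels. {\it Probl. Inf. Transm.}, 16(1), 1980.
\bibitem{GD} R.~H. Gohary and T.~N. Davidson. The capacity region of a product of two unmatched physically degraded Gaussian broadcast channels with three individual messages and a common message. {\it IEEE Trans. Inf. Theory}, 59(1), 2013.
\bibitem{Hyadi} A.~Hyadi, Z.~Rezki, A.~Khisti and M.-S. Alouini. Secure broadcasting with imperfect channel state information at the transmitter. {\it IEEE Trans. Wireless Commun.}, 15(3), 2016.
\bibitem{LYT} Z.~Li, R.~Yates and W.~Trappe. Achieving secret communication for fast Rayleigh fading channels. {\it IEEE Trans. Wireless Commun.}, 9(9), 2010.
\bibitem{LJ} P.-H. Lin and E.~Jorswieck. On the fast fading Gaussian wiretap channel with statistical channel state information at the transmitter. {\it IEEE Trans. Inf. Forensics Security}, 11(1), 2016.
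\bibitem{TY} D.~Tse and R.~Yates. Fading broadcast channels with state information at the receivers. {\it IEEE Trans. Inf. Theory}, 58(6), 2012.
\bibitem{YT} R.~Yates and D.~Tse. $K$ user fading broadcast channels with CSI at the receivers. In {\it Inf. Theory Appl. Workshop}, 2011.
\bibitem{YL} R.~Yates and J.~Lei. Gaussian fading broadcast channels with CSI only at the receivers: An improved constant gap. In {\it IEEE Int. Symp. Inf. Theory}, 2011.
\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\it IEEE Trans. Inf. Theory}, 51(4), 2005.
\bibitem{NE} C.~Nair and A.~El Gamal. The capacity region of a class of three-receiver broadcast channels with degraded message sets. {\it IEEE Trans. Inf. Theory}, 55(10), 2009.
\bibitem{BT} G.~Bresler and D.~Tse. The two-user Gaussian interference channel: A deterministic view. {\it Eur. Trans. Telecommun.}, 19(4), 2008.
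\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In {\it Combinatorial Structures and Their Applications}, 1970.
\bibitem{LKPS} Y.~Liang, G.~Kramer, H.~V. Poor and S.~Shamai. Compound wiretap channels. {\it EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{Hayashi} M.~Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. {\it IEEE Trans. Inf. Theory}, 52(4), 2006.
\end{thebibliography}

\end{document}
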